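# Saddle-nodes in $(\mathbb C^{n+1},0)$ with dense Stokes directions: analytic classification and realization of the Stokes data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study irregular singular systems $x^2y'=\Lambda y+xF(x,y)$ in any dimension, under a positivity condition on the formal exponents. The non-zero eigenvalues of $\Lambda$ may surround the origin, be resonant, or have arbitrarily bad small divisors. We prove that the lateral Borel sums of the formal normalizing map converge on a polydisc in every direction, even when the Stokes directions are dense. The resulting Stokes constants classify the system analytically. A family of constants is realized if and only if it satisfies one explicit growth condition, so the moduli space is an explicit sequence space.

## 1. Introduction

We consider germs of holomorphic vector fields
$$Y=x^2\frac{\partial}{\partial x}+\big(\Lambda y+xF(x,y)\big)\cdot\frac{\partial}{\partial y},\qquad y\in\mathbb C^n,\quad \Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n),\quad \lambda_j\neq0.\tag{1.1}$$
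For $n=1$, Hukuhara, Kimura and Matuda [HKM] normalized such fields on sectors. Martinet and Ramis [MR] then showed that the transition maps classify them and can be prescribed freely.

Stolovitch [St] extended this theory to higher dimension, under hypotheses on the position of the eigenvalues and a positivity condition on the exponents. Bittmann [Bi] treated the eigenvalues $(-\lambda,\lambda)$ with an orbitally linear restriction to $\{x=0\}$, which includes the Painlevé equations at infinity. There the Stokes phenomenon is carried by two rays.

For $n\ge3$, the eigenvalues surround the origin on an open set of parameters. Two difficulties then appear.

1. The Stokes directions are dense, so there are no consecutive Stokes directions between which to normalize.
2. The exponents $\langle k,\lambda\rangle-\lambda_j$ are small compared with $|k|$ for infinitely many $k$, and in general they accumulate at $0$.

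Écalle [E1, E2] attached invariants to non-resonant systems through the bridge equation, and proposed a synthesis by mould expansions. Costin [Co] proved the Borel summability and convergence of the transseries solutions, which involve the exponentials that are small in a given direction. Braaksma and Stolovitch [BS] related small divisors to the Gevrey order of sectorial normalizations. Chatal and Stolovitch [CS] recently classified, by cocycles, one-resonant maps with Diophantine multipliers on the unit circle.

Kontsevich and Soibelman [KS] studied analytic Stokes data on dense sets of rays. Their support property excludes the second difficulty. We know of no earlier proof of an exact description of the realizable Stokes data when both difficulties are present.

### 1.1. Scope of the paper

We give such a description in every dimension, with no arithmetic hypothesis. Small divisors turn out to make the moduli space smaller: they force the corresponding Stokes constants to decay at a precise rate.

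There are three restrictions. The Poincaré rank is one. The exponents satisfy the positivity condition (P) below, which cannot simply be dropped (Example 5.3). Finally, the restriction to $\{x=0\}$ is linear. By Brjuno's theorem [Br], this last point can be arranged for almost every $\lambda$. It does exclude the Painlevé singularities of [Bi].

The proof combines a quadratic iteration on convex sectors with a factorization of sectorial isotropies along rays. Ordered factorization is borrowed from linear Stokes theory [L1] and from [KS], whose theorem on analyticity of factors is the analogue of Proposition 4.2. The final gluing is a variant of the synthesis in [MR].

### 1.2. Definitions and main results

Fix $\lambda\in(\mathbb C^*)^n$ and $a\in\mathbb C^n$, and put
$$Y_0=x^2\frac{\partial}{\partial x}+\sum_j(\lambda_j+a_jx)\,y_j\frac{\partial}{\partial y_j}.$$
A **mode** is a pair $m=(k,j)\in\mathbb N^n\times\{1,\dots,n\}$. With $(e_j)$ the standard basis of $\mathbb C^n$, we write
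$$|m|=|k|,\quad e_m=y^ke_j,\quad \omega_m=\langle k,\lambda\rangle-\lambda_j,\quad b_m=\langle k,a\rangle-a_j,\quad E_m(x)=e^{\omega_m/x}x^{-b_m}.$$
If $\omega_m\ne0$, the **direction** of $m$ is $\vartheta_m=\arg(-\omega_m)$. We assume throughout:

- **(P)** There is $\tau\in\mathbb C$ such that $p_j:=\operatorname{Re}(a_j+\tau\lambda_j)>0$ for all $j$.
- **(N)** If $\omega_m=0$, then $b_m$ is not a negative integer.

By separation of convex sets, (P) says that $\operatorname{Re}\langle k,a\rangle>0$ for all non-zero $k\in\mathbb R^n_{\ge0}$ with $\langle k,\lambda\rangle=0$. It holds if all $\operatorname{Re}a_j>0$, and it always holds in the Poincaré domain. For eigenvalues $(-\lambda,\lambda)$ it is the strict non-degeneracy condition of [Bi].

**Definition 1.1.** Let $\mathcal D$ be the group of holomorphic germs $(x,y)\mapsto(x,y+x\varphi(x,y))$, and $\widehat{\mathcal D}$ its formal analogue. Let $[Y_0]$ be the set of holomorphic germs $Y=\hat\Phi_*Y_0$ with $\hat\Phi\in\widehat{\mathcal D}$.

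We identify a fibered map with its $y$-component. Such a map $\mathrm{id}+\sum\xi_m(x)e_m$ preserves $Y_0$ exactly when
$$x^2\xi_m'+(\omega_m+b_mx)\xi_m=0\quad\text{for all }m,\tag{1.2}$$
that is, when each $\xi_m$ is a constant multiple of $E_m$. So (N) makes $\hat\Phi$ unique.

If $\lambda$ is non-resonant, solving order by order in $x$ shows that $[Y_0]$ consists of all fields (1.1) with $\partial_{y_j}F_j(0,0)=a_j$.

Write $\hat\Phi=\sum_k\hat\Phi_k(x)y^k$. Let $S(\theta,\delta)$ denote a sector $\{|\arg x-\theta|<\delta\}$ of small radius.

**Theorem 1.2.** *Let $Y\in[Y_0]$.*

1. *Each $\hat\Phi_k$ is 1-summable, and its singular directions are among the $\vartheta_m$ with $|m|\le|k|$. Let $\Phi_{\theta^\pm,k}$ be its lateral sums just after and just before the direction $\theta$.*
2. *For every $\theta$ and every $\delta<\pi/2$, the series $\Phi_{\theta^\pm}=\sum_k\Phi_{\theta^\pm,k}(x)y^k$ converge on $S(\theta,\delta)\times(\mathbb C^n,0)$ and conjugate $Y_0$ to $Y$.*
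3. *The Stokes diffeomorphisms have the form*
$$\Phi_{\theta^-}^{-1}\circ\Phi_{\theta^+}=\mathrm{id}+\sum_{\vartheta_m=\theta}s_m(Y)\,E_m(x)\,e_m .$$

The numbers $s_m(Y)$ are the **Stokes constants** of $Y$. We define them with $\arg x$ near $\vartheta_m\in[0,2\pi)$.

Let $\mathcal M$ be the vector space of families $(s_m)_{\omega_m\neq0}$ for which there is $C>0$ such that
$$|s_m|\le C^{|m|}\left(\frac{|\omega_m|}{|m|}\right)^{\operatorname{Re}b_m}\qquad(|m|\ge1).\tag{1.3}$$
There is no condition on the $n$ modes with $|m|=0$, which measure the divergence of the center manifold.

**Theorem 1.3.** *The map*
$$[Y_0]/\mathcal D\longrightarrow\mathcal M,\qquad Y\longmapsto(s_m(Y))_m$$
*is well defined and bijective.*

### 1.3. The transversally Hamiltonian case

Suppose that $n=2n'$, $\lambda_{j+n'}=-\lambda_j$ and $a_j+a_{j+n'}=1$. Put $\Omega=x^{-1}\sum_{j\le n'}dy_j\wedge dy_{j+n'}$. As in [Bi], a field is *transversally Hamiltonian*, and a map is *transversally symplectic*, if it preserves $\Omega$ modulo $dx$.

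**Theorem 1.4.** *Consider the transversally Hamiltonian elements of $[Y_0]$ modulo the transversally symplectic elements of $\mathcal D$. Their classes correspond bijectively to the families in $\mathcal M$ whose Stokes diffeomorphisms are all transversally symplectic.*

### 1.4. Outline of the paper

Section 2 introduces the norms. Section 3 constructs non-canonical normalizations on sectors of opening less than $\pi$. Section 4 describes and factors the sectorial isotropies of $Y_0$. Section 5 makes the normalizations canonical and proves the three theorems.

## 2. Background

The letters $C$ and $\alpha$ denote positive constants that may change from line to line. Note that $|\omega_m|+|b_m|\le C(|m|+1)$.

### 2.1. Sectorial germs

Fix an integer $K\ge2$ with $K\min(1,p_1,\dots,p_n)\ge1+\max_jp_j$. Put
$$\kappa_m=\max(K-|m|,0),\qquad \beta_m=\langle k,p\rangle-p_j=\operatorname{Re}(b_m+\tau\omega_m).$$
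The choice of $K$ gives
$$\beta_m+\kappa_m\ge1\quad\text{for every mode }m.\tag{2.1}$$

Let $\nu=|x|+|y|$. A fibered holomorphic map $\mathrm{id}+\xi$ on $S(\theta,\delta)\times(\mathbb C^n,0)$ is **small** if $\xi=O(\nu^K)$. We shrink radii whenever necessary, so that small maps form a group.

### 2.2. Majorant norms

Let $X$ be a set of values of $x$. Let $w_0\ge1$ and $w_1,\dots,w_n>0$ be functions on $X$, and write $w^k=w_1^{k_1}\cdots w_n^{k_n}$. For $\xi=\sum\xi_m(x)e_m$ put
$$\|\xi\|_\rho=\sum_{m=(k,j)}\sup_X\big(|\xi_m|\,w^kw_j^{-1}w_0^{\kappa_m}\big)\,\rho^{|m|}.$$

The **norms of scale $r$** on a sector $S$ are those with $X=S\cap\{|x|<r\}$, $w_0=r/|x|$ and $w_1=\dots=w_n=1$.

If $\mathrm{id}+\xi$ is small, Cauchy's estimates give $|\xi_m|\le C^{|m|+1}|x|^{\kappa_m}$. Hence, in the norms of scale $r$,
$$\|\xi\|_r=O(r^K)\qquad(r\to0).\tag{2.2}$$
Conversely, if one of these norms of $\xi$ is finite, then $\mathrm{id}+\xi$ is small.

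**Lemma 2.1.** *Let $0<\varepsilon<\rho$ and write $\|\cdot\|'=\|\cdot\|_{\rho-\varepsilon}$.*

1. *If $\|\eta\|'\le\varepsilon$, then $\|\xi\circ(\mathrm{id}+\eta)\|'\le\|\xi\|_\rho$.*
2. *$\|D_y\xi\cdot\eta\|'\le\varepsilon^{-1}\|\xi\|_\rho\|\eta\|'$.*
3. *If $\|\eta\|',\|\tilde\eta\|'\le\varepsilon/2$, then $\|\xi\circ(\mathrm{id}+\eta)-\xi\circ(\mathrm{id}+\tilde\eta)\|'\le2\varepsilon^{-1}\|\xi\|_\rho\|\eta-\tilde\eta\|'$.*

*Proof.* Each term in these expansions comes from a mode $m_0$ of $\xi$ by replacing some factors $y_l$ with modes $m_i$ whose second index is $l$. The weights $w_1,\dots,w_n$ multiply exactly under this operation.

A replacement lowers the degree by at most one, and only when $|m_i|=0$, in which case $\kappa_{m_i}=K$. So the resulting mode has $\kappa\le\kappa_{m_0}+\sum\kappa_{m_i}$.

We may therefore replace every coefficient by its weighted supremum. The function $f(t)=\|\xi\|_t$ is increasing and convex, so $f'(t)\le f(\rho)/(\rho-t)$. This gives (1) and (2). For (3), integrate the derivative along the segment from $\tilde\eta$ to $\eta$. ∎

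We record two consequences.

**Products.** If $\sum_i\|\xi_i\|_\rho\le\rho/2$, induction using (1) gives
$$\|(\mathrm{id}+\xi_1)\circ\dots\circ(\mathrm{id}+\xi_N)-\mathrm{id}\|_{\rho/2}\le\sum_i\|\xi_i\|_\rho.\tag{2.3}$$
By (1) and (3), the infinite product converges in $\|\cdot\|_{\rho/4}$, whether new factors are appended on the left or on the right.

**Inverses.** If $\|\xi\|_\rho\le\rho/8$, the inverse of $\mathrm{id}+\xi$ is $\mathrm{id}+\eta$, where $\eta$ is the fixed point of the contraction $\eta\mapsto-\xi\circ(\mathrm{id}+\eta)$. It satisfies $\|\eta\|_{\rho/2}\le\|\xi\|_\rho$.

### 2.3. Summability

We use two classical results; see [RS, L2].

- **Ramis–Sibuya.** Let finitely many cyclically ordered open sectors cover a punctured disc. Suppose they carry bounded holomorphic functions whose consecutive differences are $O(e^{-\alpha/|x|})$. Then these functions have a common Gevrey-1 asymptotic expansion.
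- **Watson.** A function with a Gevrey-1 expansion on a sector of opening greater than $\pi$ is the Borel sum of that expansion in the bisecting direction.

## 3. Sectorial analytic normalization

Let $Y\in[Y_0]$, and let $P\in\mathcal D$ be the Taylor polynomial of degree $K$ of $\hat\Phi$. A **normalization** of $Y$ on a sector is a map $\Phi=P\circ\sigma$, with $\sigma$ small, such that $\Phi_*Y_0=Y$. If $\Theta\in\mathcal D$, then $\Theta\circ\Phi$ is a normalization of $\Theta_*Y$.

**Proposition 3.1.** *For every $\theta$ and every $\delta<\pi/2$, $Y$ has a normalization on $S(\theta,\delta)$.*

### 3.1. Resolution of the homological equation

The next estimate is uniform in $\omega$. This is why no arithmetic condition is needed.

**Lemma 3.2.** *Let $R,M>0$ and $D=\{\operatorname{Re}T\ge R,\ |\operatorname{Im}T|\le M\operatorname{Re}T\}$. Let $\omega\in\mathbb C$ and $\beta\ge1$. Suppose $f$ is continuous on $D$, holomorphic inside, and $|f|\le(\operatorname{Re}T)^{-\beta-1}$. Then $\varphi'-\omega\varphi=f$ has a solution with $|\varphi|\le C_0(\operatorname{Re}T)^{-\beta}$, where $C_0$ depends only on $M$.*

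*Proof.* Put $H(T)=|e^{\omega T}|(\operatorname{Re}T)^\beta$. On all vertical segments of $D$, the function $H$ is non-decreasing towards one and the same edge $T=u(1\pm iM)$.

On that edge $H=e^{-\gamma u}u^\beta$ for some real $\gamma$. It is largest at $u_*=\max(R,\beta/\gamma)$ if $\gamma>0$, and at $u_*=\infty$ otherwise. Let $T_*$ be the corresponding point of the edge and set
$$\varphi(T)=\int_{T_*}^Te^{\omega(T-s)}f(s)\,ds .$$
Since $D$ is convex, we may integrate along the path that goes from $T$ vertically to the edge and then along the edge to $T_*$. We have
$$|\varphi(T)|(\operatorname{Re}T)^\beta\le\int\frac{H(T)}{H(s)}\,\frac{|ds|}{\operatorname{Re}s},$$
and $H$ is non-decreasing along this path.

The vertical part contributes at most $2M$. On the edge, outside $[u_*/2,2u_*]$, we have
$$\left|\frac{d\log H}{d\log u}\right|=|\beta-\gamma u|\ge\frac12 .$$
So the edge contributes at most $\sqrt{1+M^2}\,(2+\log4)$. ∎

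### 3.2. Proof of Proposition 3.1

Replacing $Y$ by $(P^{-1})_*Y$, we may assume $Y=Y_0+xG\cdot\partial_y$ with $G=O(\nu^K)$. Use the coordinates
$$T=\frac1x+\tau\log x,\qquad z_j=x^{-a_j-\tau\lambda_j}y_j .$$
The differential system of $Y$ becomes
$$\frac{dz}{dT}=-\Lambda z+f(T,z),\qquad f_j=-\frac{x^{1-a_j-\tau\lambda_j}G_j}{1-\tau x}.\tag{3.1}$$

Choose $\delta<\delta'<\pi/2$ and $r>0$ small. Put $d(T)=\operatorname{Re}(e^{i\theta}T)$ and
$$D=\{d(T)\ge1/r,\ |\arg(e^{i\theta}T)|\le\delta'\}.$$
Since $xT\to1$, the set $D$ corresponds biholomorphically to an $x$-domain containing a sector $S(\theta,\delta)$. On it, $d$ is comparable to $1/|x|$.

We use the norms in the variable $z$ with $X=D$, $w_0=rd$ and $w_j=d^{p_j}$. The quantities $|z_j|/w_j$ and $|y_j|$ are comparable, uniformly in $r$. So, as in (2.2), $\|d\,f\|_r=O(r^K)$.

For each mode, solve $\varphi_m'-\omega_m\varphi_m=f_m$ by Lemma 3.2, after a rotation, with $\beta=\beta_m+\kappa_m$. This is allowed by (2.1). We obtain $\varphi$ with
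$$\partial_T\varphi-D_z\varphi\cdot\Lambda z+\Lambda\varphi=f,\qquad\|\varphi\|_\rho\le C_0\|d\,f\|_\rho .$$

Pulling (3.1) back by $\mathrm{id}+\varphi$ replaces $f$ with
$$\tilde f=(I+D_z\varphi)^{-1}\big(f\circ(\mathrm{id}+\varphi)-f\big).$$
If $\|\varphi\|_\rho\le\varepsilon/2$, Lemma 2.1 and a Neumann series give
$$\|d\,\tilde f\|_{\rho-\varepsilon}\le4C_0\varepsilon^{-1}\|d\,f\|_\rho^2 .$$

Iterate with $\rho_0=r$, $\varepsilon_i=2^{-i-2}r$ and $\rho_{i+1}=\rho_i-\varepsilon_i>r/2$. Call $f^{(i)}$ and $\varphi^{(i)}$ the successive terms. The numbers $t_i=C_0\|d\,f^{(i)}\|_{\rho_i}/\varepsilon_i$ satisfy
$$t_{i+1}\le8t_i^2,\qquad t_0=O(r^{K-1}).$$
For small $r$ we get $t_i\le2^{-i}t_0$. Thus the iteration never stops, $f^{(i)}\to0$, and $\sum_i\|\varphi^{(i)}\|_{r/2}=O(r^K)$.

The product $(\mathrm{id}+\varphi^{(0)})\circ(\mathrm{id}+\varphi^{(1)})\circ\cdots$ converges in $\|\cdot\|_{r/8}$ and conjugates $dz/dT=-\Lambda z$ to (3.1). In the coordinates $(x,y)$ it is a small map on $S(\theta,\delta)$. ∎

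## 4. Sectorial isotropies

An **arc** is an interval $I\subset\mathbb R$ of length less than $\pi$, possibly a point. Each endpoint may or may not belong to it. We write $m\in I$ if $\omega_m\ne0$ and $\vartheta_m\in I$ modulo $2\pi$.

Let $\mathcal G(I)$ be the set of series
$$\sigma=\mathrm{id}+\sum_{m\in I}\sigma_mE_m(x)e_m$$
whose coefficients satisfy (1.3). Changing the determination of $\log x$ multiplies $\sigma_m$ by a fixed power of $e^{2\pi ib_m}$, which does not affect (1.3).

The sector $S(\theta,\delta)$ is **adapted** to $I$ if $|\theta-\vartheta|+\delta<\pi/2$ for all $\vartheta\in\bar I$.

### 4.1. The growth condition

**Lemma 4.1.**

1. *Let $0<\delta<\pi/2$. A small map on $S(\theta,\delta)$ that preserves $Y_0$ belongs to $\mathcal G([\theta-\frac\pi2+\delta,\theta+\frac\pi2-\delta])$. The constant in (1.3) depends only on the domain of the map and on a bound for it.*
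2. *On a sector adapted to $I$, every $\sigma\in\mathcal G(I)$ converges to a small map preserving $Y_0$. More precisely, $\sigma_mE_m=O(e^{-\alpha/|x|})$ for $|m|<K$, and*
$$|\sigma_mE_m(x)|\le C^{|m|}\,u_me^{-\alpha u_m}\quad\text{for }|m|\ge K,\qquad u_m=\frac{|\omega_m|}{|m||x|}.\tag{4.1}$$

*Proof.* (1) By (1.2) the map is $\mathrm{id}+\sum\sigma_mE_me_m$, and $|\sigma_mE_m|\le C^{|m|+1}|x|^{\kappa_m}$ on the sector.

If $\omega_m=0$, then $\operatorname{Re}b_m=\beta_m$, so (2.1) forces $\sigma_m=0$. If $\omega_m\neq0$ and $\sigma_m\ne0$, then $\operatorname{Re}(\omega_m/x)\le0$ on the whole sector. This locates $\vartheta_m$.

Now let $|m|\ge1$. Evaluate at the point with $\arg x=\theta$ and $|x|=\rho|\omega_m|/|m|$, where $\rho$ is a small constant independent of $m$. There $|e^{\omega_m/x}|\ge e^{-|m|/\rho}$ and $|x^{-b_m}|\ge C^{-|m|}(|m|/|\omega_m|)^{\operatorname{Re}b_m}$. This gives (1.3).

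(2) On an adapted sector, $\operatorname{Re}(\omega_m/x)\le-\alpha|\omega_m|/|x|$. This settles the finitely many modes with $|m|<K$.

For $|m|\ge K$, condition (1.3) gives
$$|\sigma_mE_m|\le C^{|m|}e^{-\alpha|m|u}u^{\operatorname{Re}b_m},\qquad u=u_m.$$
Put $\gamma=\operatorname{Re}b_m-1$. By (2.1), $-|\tau||\omega_m|\le\gamma\le C|m|$. It remains to show that $e^{-\alpha(|m|-1)u}u^\gamma\le C^{|m|}$.

If $\gamma\ge0$, this follows by maximizing over $u>0$. If $\gamma<0$, we may assume $u\le1$. Since $|x|\le1$, we have $|\omega_m|\le|m|u$, and so
$$u^\gamma\le\exp\big(|\tau||m|\,u\log(1/u)\big)\le e^{|\tau||m|}.$$
This proves (4.1), and the convergence follows. ∎

Under composition the exponents $\omega_m$ add, and a sum of exponents with directions in $I$ has its direction in $I$. The fixed-point construction of inverses preserves this property too. By Lemma 4.1, $\mathcal G(I)$ is therefore a group.

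### 4.2. Factorization

**Proposition 4.2.** *Let $I=I'\sqcup I''$, with $I'$ before $I''$. Every $g\in\mathcal G(I)$ is uniquely a product $g'\circ g''$ with $g'\in\mathcal G(I')$ and $g''\in\mathcal G(I'')$. For fixed $g$, the factors and their inverses are uniformly bounded on a domain that does not depend on the splitting.*

*Proof.* Uniqueness follows from $\mathcal G(I')\cap\mathcal G(I'')=\{\mathrm{id}\}$.

For existence, use the norms of a small scale $r$ on a sector adapted to $I$. Write $g=\mathrm{id}+\xi'+\xi''$, separating the modes of $I'$ from those of $I''$. Put $\xi=\xi'+\xi''$ and
$$\tilde g=(\mathrm{id}-\xi')\circ g\circ(\mathrm{id}-\xi'').$$
With $\eta=\xi\circ(\mathrm{id}-\xi'')-\xi$, we have
$$\tilde g-\mathrm{id}=\eta-\big(\xi'\circ(\mathrm{id}+\xi'+\eta)-\xi'\big).$$
Since $\|\xi'\|_\rho+\|\xi''\|_\rho=\|\xi\|_\rho$, Lemma 2.1 gives
$$\|\tilde g-\mathrm{id}\|_{\rho-\varepsilon}\le5\varepsilon^{-1}\|\xi\|_\rho^2\qquad\text{if }\|\xi\|_\rho\le\varepsilon/4 .$$

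By (2.2), we can iterate with the same radii as in §3.2. The left and right corrections converge to maps $L'$ and $L''$ with $L'\circ g\circ L''=\mathrm{id}$. They involve only modes of $I'$ and of $I''$ respectively. By Lemma 4.1(1), $g'=L'^{-1}$ and $g''=L''^{-1}$ lie in the required groups. None of the estimates depends on the splitting. ∎

For $\theta\in I$ we thus have a unique factorization $g=g_{<\theta}\circ g_\theta\circ g_{>\theta}$ with $g_\theta\in\mathcal G(\{\theta\})$. We call $g_\theta$ a **ray factor** of $g$. Let $s_m(g)$ be the coefficient of $E_me_m$ in $g_{\vartheta_m}$.

**Proposition 4.3.** *The map $g\mapsto(s_m(g))_{m\in I}$ is a bijection from $\mathcal G(I)$ onto the families indexed by $m\in I$ that satisfy (1.3).*

*Proof.* By Proposition 4.2, the maps $g_\theta=(g_{<\theta})^{-1}\circ g_{\le\theta}$ are uniformly bounded on a fixed domain. So Lemma 4.1(1) gives (1.3) with a single constant.

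Let $\theta_I$ be the midpoint of $I$, and put
$$\deg m=|m|-1+L\operatorname{Re}(-e^{-i\theta_I}\omega_m).$$
Choose $L$ so large that $\deg m\ge1$ for all $m\in I$. This is possible because only finitely many modes have $|m|\le1$.

This degree is additive under substitution, and only finitely many modes have degree below a given bound. Hence the coefficient of $m$ in $\sigma\circ\sigma'$ is $\sigma_m+\sigma'_m$ plus a polynomial in coefficients of smaller degree. By induction on the degree,
$$s_m(g)=g_m+Q_m\big(g_{m'}:\deg m'<\deg m\big),\tag{4.2}$$
where $g_m$ denotes the coefficient of $m$ in $g$, and the polynomials $Q_m$ do not depend on $g$. This triangular system proves injectivity.

Conversely, let $(s_m)$ satisfy (1.3), and put $\Sigma_\theta=\mathrm{id}+\sum_{\vartheta_m=\theta}s_mE_me_m$. By Lemma 4.1(2) and (2.2),
$$\sum_{\theta\in I}\|\Sigma_\theta-\mathrm{id}\|_r=\Big\|\sum_{m\in I}s_mE_me_m\Big\|_r=O(r^K).$$
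Let $g^{(N)}$ be the product, in increasing order of $\theta$, of the finitely many $\Sigma_\theta$ whose direction carries a mode of degree at most $N$.

By (2.3), the norms $\|g^{(N)}-\mathrm{id}\|_{r/2}$ are bounded for small $r$. Moreover $s_m(g^{(N)})=s_m$ when $\deg m\le N$. By (4.2), each coefficient of $g^{(N)}$ is eventually constant. The limit $g$ has finite norm, so it belongs to $\mathcal G(I)$, and $s_m(g)=s_m$ for all $m\in I$. ∎

## 5. Analytic classification

### 5.1. Canonical normalizations

A **cut** is a symbol $c=\theta^\pm$, and we write $\theta_c=\theta$. Cuts are ordered in the obvious way. Let $I(c,c')$ be the set of directions between two cuts $c<c'$; for instance $I(\theta^-,\theta^+)=\{\theta\}$.

A **Stokes family** for $Y$ is a $2\pi$-periodic family of normalizations $\Phi_c$ on $S(\theta_c,\pi/4)$ such that
$$\Phi_c^{-1}\circ\Phi_{c'}\in\mathcal G(I(c,c'))\qquad\text{whenever }c<c'\text{ and }\theta_{c'}-\theta_c\le\pi/3 .$$

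**Proposition 5.1.** *Every $Y\in[Y_0]$ has a unique Stokes family. Each $\Phi_c$ extends to a normalization on $S(\theta_c,\delta)$, for every $\delta<\pi/2$.*

*Proof. Existence.* Let $h=2\pi/q$ with $q\ge32$, and $\theta_i=ih$. By Proposition 3.1, choose normalizations $\Phi_i$ on $S(\theta_i,\frac\pi2-\frac h4)$, with $\Phi_{i+q}=\Phi_i$. By Lemma 4.1(1),
$$\sigma_i=\Phi_i^{-1}\circ\Phi_{i+1}\in\mathcal G\big([\theta_i-\tfrac h4,\ \theta_{i+1}+\tfrac h4]\big).$$
Factor $\sigma_i=\sigma_i'\circ\sigma_i''$ at the cut $c_i=(\theta_i+\frac h2)^-$, and put $\Phi_{c_i}=\Phi_i\circ\sigma_i'$. Then
$$g_i:=\Phi_{c_i}^{-1}\circ\Phi_{c_{i+1}}=\sigma_i''\circ\sigma_{i+1}'\in\mathcal G(I(c_i,c_{i+1})).$$

For $c_i\le c<c_{i+1}$, define $\Phi_c=\Phi_{c_i}\circ(g_i)_{<c}$, where $(g_i)_{<c}$ is the first factor of $g_i$ at $c$. The sector $S(\theta_i,\frac\pi2-2h)$ is adapted to all the corrections made to $\Phi_i$. So $\Phi_c$ is a normalization on $S(\theta_c,\frac\pi2-4h)$.

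Each $\Phi_c^{-1}\circ\Phi_{c'}$ is a product of factors whose modes lie in $I(c,c')$. Thus we have a Stokes family.

*Uniqueness.* Let $(\tilde\Phi_c)$ be a second Stokes family, and put $f_c=\Phi_c^{-1}\circ\tilde\Phi_c$. By Lemma 4.1(1), the modes of $f_c$ have directions within $\pi/4$ of $\theta_c$.

Choose $c'$ with $\theta_{c'}=\theta_c-\pi/3$. Then $f_c=g^{-1}\circ f_{c'}\circ\tilde g$ with $g,\tilde g\in\mathcal G(I(c',c))$. All three factors have their modes in the arc from $\theta_c-7\pi/12$ to $c$, and therefore so does $f_c$.

By symmetry, the modes of $f_c$ also lie in the arc from $c$ to $\theta_c+7\pi/12$. These two arcs are disjoint modulo $2\pi$, so $f_c=\mathrm{id}$.

Finally, $q$ is arbitrarily large, so uniqueness gives the extension statement. ∎

### 5.2. Proof of Theorem 1.2

Let $g\in\mathcal G(I)$, and let $\Phi$ be a bounded holomorphic fibered map on a sector adapted to $I$. The jet of order $|k|$ of $g$ at $y=0$ involves only the finitely many modes with $|m|\le|k|$. By Cauchy's estimates, the coefficients of $y^k$ therefore satisfy
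$$(\Phi\circ g)_k-\Phi_k=O(e^{-\alpha/|x|}),\tag{5.1}$$
with $\alpha$ depending on $k$. The difference vanishes if no mode with $|m|\le|k|$ lies in $I$.

Apply this to the Stokes family. By the Ramis–Sibuya theorem, the functions $\Phi_{c,k}$ have a common Gevrey-1 expansion $\tilde\Phi_k$.

The series $\tilde\Phi=\sum\tilde\Phi_ky^k$ conjugates $Y_0$ to $Y$, and $\hat\Phi^{-1}\circ\tilde\Phi-\mathrm{id}$ has order at least $K$. By (1.2), a non-zero coefficient of this difference would be a multiple of $x^{-b_m}$, with $\omega_m=0$ and $-b_m\ge\kappa_m$. This contradicts (2.1). Hence $\tilde\Phi=\hat\Phi$.

Let $\theta'<\theta''$ be consecutive points of the finite set $\{\vartheta_m:|m|\le|k|\}$ modulo $2\pi$. For cuts between them, the functions $\Phi_{c,k}$ are continuations of one another. Together they define a function on the sector $\theta'-\delta<\arg x<\theta''+\delta$, for every $\delta<\pi/2$. By Watson's lemma, this function is the Borel sum of $\hat\Phi_k$ in every direction between $\theta'$ and $\theta''$.

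So the Stokes family is the family of lateral sums. All three assertions now follow from Proposition 5.1. ∎

### 5.3. Proof of Theorem 1.3

Put $\theta_i=i\pi/8$ and $I_i=[\theta_i,\theta_{i+1})$, with indices modulo $16$.

**The map is well defined.** If $\Theta\in\mathcal D$, then $(\Theta\circ\Phi_c)$ is the Stokes family of $\Theta_*Y$. So the Stokes constants are invariant.

The Stokes diffeomorphisms are the ray factors of the sixteen maps $g_i=\Phi_{\theta_i^-}^{-1}\circ\Phi_{\theta_{i+1}^-}\in\mathcal G(I_i)$. By Proposition 4.3, the Stokes constants satisfy (1.3).

**The map is injective.** Suppose $Y$ and $Y'$ have the same Stokes constants. By Proposition 4.3 they have the same $g_i$. The maps $\Phi'_{\theta_i^-}\circ\Phi_{\theta_i^-}^{-1}$ therefore glue to a bounded holomorphic map on $\{x\ne0\}$ near the origin.

This map extends across $\{x=0\}$ and conjugates $Y$ to $Y'$. Its Taylor series is $\hat\Phi'\circ\hat\Phi^{-1}$, so it belongs to $\mathcal D$.

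**The map is surjective.** Let $(s_m)\in\mathcal M$. Proposition 4.3 provides maps $g_i=\mathrm{id}+\gamma_i\in\mathcal G(I_i)$ with these constants. We glue copies of $Y_0$ along the $g_i$.

*Step 1: integrability.* For small $r$, let $B(t)$ be the supremum of $|\gamma_i(x,w)|$ over all $i$, $|x|=t$, $\arg x\in\bar I_i$ and $|w|\le2r$. By Lemma 4.1(2),
$$B(t)\le Ce^{-\alpha/t}+\sum_{|m|\ge K}(Cr)^{|m|}u_me^{-\alpha u_m},\qquad u_m=\frac{|\omega_m|}{|m|t}.$$
We have $\int_0^\infty u_me^{-\alpha u_m}\,dt/t=1/\alpha$, however small $\omega_m$ is. Therefore
$$\lim_{t\to0}B(t)=0,\qquad\sup_{t\le r}B(t)+\int_0^rB(t)\frac{dt}t=O(r^K).\tag{5.2}$$

*Step 2: a $\bar\partial$-equation.* Let $\chi_i$ be a smooth function of $\arg x\in\bar I_i$, with values in $[0,1]$, equal to $0$ near $\theta_i$ and to $1$ near $\theta_{i+1}$. On this sector put
$$\mu(x,w)=-(I+\chi_iD_w\gamma_i)^{-1}\gamma_i\,\frac{\partial\chi_i}{\partial\bar x}.$$
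This defines a smooth function on $\{0<|x|<r,\ |w|\le r\}$. It is holomorphic in $w$, vanishes near the rays $\arg x=\theta_i$, and satisfies $|\mu|+r|D_w\mu|\le CB(|x|)/|x|$.

For $|y|<r/2$, consider the equation
$$W(x,y)=y+\frac1\pi\iint_{|\zeta|<r}\frac{x}{\zeta(x-\zeta)}\,\mu\big(\zeta,W(\zeta,y)\big)\,dA(\zeta).\tag{5.3}$$
Separating the annulus $|x|/2\le|\zeta|\le2|x|$ from its complement gives
$$\iint_{|\zeta|<r}\frac{|x|\,B(|\zeta|)}{|\zeta|^2|x-\zeta|}\,dA\le C\sup_{t\le\min(2|x|,r)}B(t)+C\int_0^r\min\Big(1,\frac{|x|}t\Big)B(t)\frac{dt}t .$$
By (5.2), the right side is $O(r^K)$ and tends to $0$ with $x$.

Hence, for small $r$, the right side of (5.3) is a contraction on the continuous maps that are holomorphic in $y$ and satisfy $|W-y|\le r/2$. Its fixed point satisfies $W-y=O(r^K)$, and $W\to y$ uniformly as $x\to0$. It also satisfies $\partial W/\partial\bar x=\mu(x,W)$.

Since $\mu$ is locally bounded, $W$ has locally integrable derivatives in $x$, and the chain rule applies. It shows that
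$$\Psi_i=W+\chi_i\,\gamma_i(x,W)$$
is holomorphic. As $\chi_i$ is constant near the bounding rays, $\Psi_i$ extends to a slightly larger sector. Near $\arg x=\theta_{i+1}$ we have $\Psi_i=g_i\circ\Psi_{i+1}$.

*Step 3: the vector field.* The $\Psi_i$ are close to the identity, so they have inverses $\Phi_i$ on a smaller polydisc. These satisfy $\Phi_{i+1}=\Phi_i\circ g_i$, and $\Phi_i\to\mathrm{id}$ as $x\to0$.

Each $g_i$ preserves $Y_0$, so the fields $(\Phi_i)_*Y_0$ glue to a single field $Y$ on $\{x\neq0\}$. By Cauchy's estimates its $y$-component tends to $\Lambda y$ as $x\to0$. Thus $Y$ is a holomorphic germ.

By (5.1) and the Ramis–Sibuya theorem, the Taylor coefficients in $y$ of the $\Phi_i$ have common asymptotic expansions. These define a formal map $\hat\Phi\in\widehat{\mathcal D}$ with $\hat\Phi_*Y_0=Y$. So $Y\in[Y_0]$. By Taylor's formula in $y$, each $\Phi_i$ is a normalization of $Y$.

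The relations $\Phi_{i+1}=\Phi_i\circ g_i$ and Lemma 4.1(2) extend $\Phi_i$ to $S(\theta_i,\delta)$ for every $\delta<\pi/2$. For $\theta_i^-\le c<\theta_{i+1}^-$, put $\Phi_c=\Phi_i\circ(g_i)_{<c}$. This is a Stokes family for $Y$. By its uniqueness, the Stokes diffeomorphisms of $Y$ are the ray factors of the $g_i$. Hence $s_m(Y)=s_m$ for all $m$. ∎

### 5.4. Proof of Theorem 1.4

All forms are taken modulo $dx$. Let $Y\in[Y_0]$ be transversally Hamiltonian. Then $\hat\Phi^*\Omega-\Omega$ is invariant under $Y_0$ and has no pole on $\{x=0\}$.

If it contained a term $x^ly^k\,dy_i\wedge dy_j$, then $k'=k+e_i+e_j$ would satisfy $\langle k',\lambda\rangle=0$ and $l+\langle k',a\rangle=0$. This contradicts (P). So $\hat\Phi$ is transversally symplectic.

Borel summation respects sums and products, so the $\Phi_c$ and the Stokes diffeomorphisms are transversally symplectic too. So is any conjugacy $\hat\Phi'\circ\hat\Phi^{-1}$ between two such fields. With Theorem 1.3, this proves injectivity.

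Conversely, suppose all the prescribed Stokes diffeomorphisms are transversally symplectic. The $g_i$ are locally uniform limits of finite products of them, so they have the same property.

The forms $x\,(\Phi_i)_*\Omega$ then glue to a holomorphic family of symplectic forms in $y$, which is the standard form at $x=0$. Darboux's theorem with the parameter $x$ gives $\Theta\in\mathcal D$ carrying this family to the standard one. The field $\Theta_*Y$ is transversally Hamiltonian and has the prescribed Stokes constants. ∎

### 5.5. Description of the moduli space and some applications

**Corollary 5.2.** *The Stokes constants of an element of $[Y_0]$ always satisfy a bound $|s_m|\le C^{|m|+1}$. Every family with such a bound is realized if and only if $0$ is not in the convex hull of the $\lambda_j$.*

*Proof.* If $\operatorname{Re}b_m\ge0$, the last factor in (1.3) is at most $C^{|m|}$. If $\operatorname{Re}b_m<0$ and $|m|\ge K$, the same bound follows from $\operatorname{Re}b_m\ge-|\tau||\omega_m|$, as in Lemma 4.1(2).

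If $0$ is outside the convex hull, then $|\omega_m|\ge\alpha|m|$ for large $|m|$. In that case (1.3) is just a geometric bound.

Otherwise, take a non-zero $k^\circ\in\mathbb R^n_{\ge0}$ with $\langle k^\circ,\lambda\rangle=0$. Within bounded distance of the ray $\mathbb R_+k^\circ$ there are infinitely many modes with $\omega_m$ bounded and non-zero. By (P), they satisfy $\operatorname{Re}b_m\ge\alpha|m|$ for large $|m|$. So the family $s_m=1$ violates (1.3). ∎

For $n=1$, Theorem 1.3 returns the Martinet–Ramis moduli: one translation and one convergent germ. For eigenvalues $(-\lambda,\lambda)$, condition (1.3) makes the coefficients of the Stokes maps entire functions of the resonant first integral, of order at most $1/\operatorname{Re}(a_1+a_2)$. This agrees with the description in [Bi] when the restriction to $\{x=0\}$ is linear.

**Example 5.3.** Let $Y=Y_0+x\sum_kf_ky^k\,\partial_{y_n}$, where the sum is over $k$ with $k_n=0$ and $\omega_{(k,n)}\ne0$. For $m=(k,n)$, the coefficient of $e_m$ in $\hat\Phi$ solves
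$$x^2\varphi'+(\omega_m+b_mx)\varphi=f_kx.$$
Hankel's formula gives
$$s_m=\pm2\pi i\,\frac{(-\omega_m)^{b_m}}{\Gamma(1+b_m)}\,f_k .$$
By Stirling's formula, this exhibits the rate in (1.3).

Now take $\lambda=(1,-1,i)$, $a_1=a_2=-1+i$, and $\sum f_ky^k=\sum_{l\ge1}(y_1y_2)^l$. Condition (N) holds and (P) fails. All the modes that occur have the same direction $\theta$, and the formula gives $|s_m|\ge C^{-l}l^{2l}$. So $\Phi_{\theta^+}$ and $\Phi_{\theta^-}$ cannot both converge on a polydisc, and Theorem 1.2 fails for this field.
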